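# A short, computer-free proof that there are no extremal square-free words over five or more letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hng and Rathke proved that every square-free word over an alphabet of size at least 5 stays square-free after some single-letter insertion. Their proof combines a long case analysis with a large computation. We give a short, self-contained proof that can be checked by hand. It also gives their convergence theorem for nonchalant words.

## 1. Introduction

A *square* is a nonempty word $XX$, and its *period* is $|X|$. A word is *square-free* if none of its factors is a square. A square-free word over a given alphabet is *extremal* if inserting any letter at any position creates a square.

The *nonchalant sequence* over an ordered alphabet starts with the empty word. Each step inserts one letter so that the word stays square-free, using the rightmost possible position and then the earliest possible letter.

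Grytczuk, Kordulewski and Niewiadomski [2] introduced these notions and found infinitely many extremal ternary words. It is conjectured that there are no extremal words over four or more letters [2, 6]. Hong and Zhang [4] proved this for at least 17 letters. The best known result is the following.

**Theorem 1** (Hng and Rathke [3]). *Over an alphabet of size $k\ge5$ there is no extremal square-free word, and the nonchalant sequence converges to an infinite word.*

To our knowledge, the proof in [3] is the only one known. It treats periods from 2 to 39 by computer, using 16 hours and 23 GB of memory. It treats larger periods by a twelve-part lemma on pairs of insertions, followed by further case analysis and an estimate for mean weights of cycles in a digraph.

**What is new.** We give a much shorter proof of Theorem 1 that uses no computer and no outside result. We charge each failed insertion to the exact repetitions that cause it. Exact repetitions obey one simple packing rule (Lemma 4). This rule, one integral and a list of ten short patterns give the following count.

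Let $W=w_1\cdots w_n$ be square-free. A *block* of $W$ is a pair $(g,x)$, where $1\le g\le n-1$ and $x$ is a letter other than $w_g$ and $w_{g+1}$, such that
$$w_1\cdots w_g\,x\,w_{g+1}\cdots w_n$$
contains a square. We call $g$ the *gap* of the block.

**Theorem 2.** *Over any alphabet, a square-free word of length $n\ge2$ has fewer than $3(n-1)-L(n)$ blocks, where $L(n)=8\max\{0,\ln(n/6)\}$.*

The computer-assisted count in [3], about $2.9n$, is asymptotically smaller. Theorem 2 nevertheless gives all of Theorem 1.

*Proof of Theorem 1.* Words of length at most 1 are clearly not extremal. For $n\ge2$, there are $(k-2)(n-1)\ge3(n-1)$ pairs $(g,x)$ with $1\le g\le n-1$ and $x\notin\{w_g,w_{g+1}\}$. By Theorem 2, more than $L(n)\ge0$ of them give square-free words. So no word is extremal, and the nonchalant sequence is infinite.

Fix $G$. For all large $n$ we have $L(n)\ge kG$, so some square-free insertion has gap $g>G$. From then on, the nonchalant sequence never changes its first $G$ letters. ∎

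**Credit.** The plan of counting failed insertions comes from [4], as does the use of two nearby periods to force a square. Choosing a shortest square, with a tie-breaking rule, comes from [3]. Counting maximal repeats by disjoint regions weighted by the inverse square of the period is a method of Kolpakov, Podolskiy, Posypkin and Khrapov [5]; see also [1].

The rest of the paper proves Theorem 2. Fix a square-free word $W=w_1\cdots w_n$ with $n\ge2$. We distribute less than $3(n-1)-L(n)$ units of money, and then pay every block at least 1.

## 2. Blocks and repeats

A *repeat* of *period* $p\ge1$ and *length* $m\ge1$, or a *$(p,m)$-repeat*, is a maximal interval of positions $j=i+1,\dots,i+m$ on which $w_j=w_{j+p}$.

Since $W$ is square-free, $m<p$. So the *span* $w_{i+1}\cdots w_{i+m+p}$ of the repeat has the form $zyz$, with $|z|=m$ and $y$ nonempty. The two occurrences of $z$ are its *copies*. The repeat is *tight* if $|y|=1$, that is, if $m=p-1$.

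Any square created by a block $(g,x)$ contains the new letter. According to whether this letter lies in the first or second half of the square, $W$ has a factor
$$u\,|\,v\,u\,x\,v\quad\text{(forward)}\qquad\text{or}\qquad v\,x\,u\,v\,|\,u\quad\text{(backward)},$$
where the bar marks the gap.

For each block, fix **one** such square, first with the smallest period and then with the shortest $u$. Its period $\ell=|u|+|v|+1$ is the *period of the block*. Since $x\notin\{w_g,w_{g+1}\}$, we have $\ell\ge2$. Hence $v$ is nonempty, as otherwise $uu$ would be a square in $W$.

Backward blocks are mirror images of forward ones, and we always treat them symmetrically. A forward block has one or two associated repeats.

* **The $v$-repeat.** The two occurrences of $v$ are exactly the copies of an $(\ell,|v|)$-repeat. They cannot be extended to the left, because $w_g\ne x$. An extension to the right would give the square $vxvx$ if $u$ is empty. If $u$ is nonempty, it would let us shift the chosen square to the right and shorten $u$. The $v$-repeat is tight exactly when $u$ is empty. We say that the block *uses its left end*.

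* **The $u$-repeat.** If $u$ is nonempty, its two occurrences are followed by the different letters $w_{g+1}$ and $x$. So they are suffixes of the copies of a repeat of period $\ell-1$ and length at least $|u|$. We say that the block *uses its right end*.

**Lemma 3.** *Each end of a repeat is used by at most one block as a $u$-repeat and by at most one block as a $v$-repeat. If both uses occur, the repeat is tight.*

*Proof.* By symmetry, consider the right end of a repeat with span $zyz$.

A block using it as a $u$-repeat is forward. It inserts the letter $x$ that follows the span, immediately after the first $z$. So it is unique. Its word $v$ begins with $y$, so the span is followed by $xy$.

A block using it as a $v$-repeat is backward. Write $y=x'y'$, where $x'$ is a letter. This block inserts $x'$ immediately after the span, so it too is unique. In this case the span is followed by $y'$.

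Suppose both blocks exist and $y'$ is nonempty. Then $y'$ begins with $x$, so the span is followed by $xx'x$. The backward block therefore creates the square $x'xx'x$ of period 2. But its period is $|zy|\ge3$, a contradiction. ∎

For a $(p,m)$-repeat on positions $i+1,\dots,i+m$ and a real number $t$, put
$$\mu=m+1,\qquad I=[i,\,i+\mu),\qquad J_t=I\cap(I+p-t).$$
These are real intervals. We have $J_t\subseteq[0,n+1-t)$, and $J_t$ has length $\mu-|p-t|$ whenever this number is positive. By maximality, distinct repeats of the same period have disjoint intervals $I$.

**Lemma 4** (packing). *Consider two repeats with periods $p<p'$, and put $\Delta=p'-p$. If*
$$\Delta<\min(\mu,\mu')\qquad\text{and}\qquad 3\Delta<\mu+\mu',$$
*then $J_t\cap J'_t=\emptyset$ for every $t$.*

*Proof.* If the first copies shared $\Delta$ consecutive positions, translating these positions by $p$ and by $p'$ would give the two halves of a square. The same holds for the second copies, translating backwards. Hence both $I\cap I'$ and $I\cap(I'+\Delta)$ have length at most $\Delta$.

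Write $I=[i,e)$ and $I'=[i',e')$. If $J_t$ meets $J'_t$, both intersections are nonempty, so $e'>i$ and $e>i'+\Delta$. Their lengths are
$$\min(\mu,\ \mu',\ e-i',\ e'-i)\qquad\text{and}\qquad\min(\mu,\ \mu',\ e'+\Delta-i,\ e-i'-\Delta).$$
In each minimum the first three terms exceed $\Delta$. Thus $e'-i\le\Delta$ and $e-i'\le2\Delta$. Adding gives $\mu+\mu'\le3\Delta$, a contradiction. ∎

## 3. Three funds

### Fund A

A *window* is an occurrence of a factor of length 4. Give each window 1. This costs less than $n-1$.

### Fund B

Call a $(5,1)$-repeat at position $i+1$ *shadowed* if
$$w_{i-1}w_iw_{i+1}=w_{i+6}w_{i+7}w_{i+8},$$
with all these letters existing. This condition is symmetric under reversal.

Assign intervals to the following repeats, and give each repeat $2/3$ times the length of its interval.

| Repeat | Interval | Amount |
|---|---|---|
| $(4,3)$ | $J_5$ | $2$ |
| $(5,m)$, except shadowed $(5,1)$ | $J_5$ | $2(m+1)/3$ |
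| $(6,m)$ with $m\ge2$ | $J_5$ | $2m/3$ |
| $(7,m)$ with $m\ge5$ | $[i+3,\,i+m)\subseteq J_5$ | $2(m-3)/3$ |

These intervals are pairwise disjoint. In the four rows, $\mu$ is at least $4,2,3,6$ respectively. So Lemma 4 covers every pair with different periods, except a $(5,1)$-repeat paired with a $(7,m')$-repeat. If their intervals $[i,i+2)$ and $[i'+3,i'+m')$ met, then $i-1$, $i$ and $i+1$ would all lie in $\{i'+1,\dots,i'+m'\}$. The $(5,1)$-repeat would then be shadowed.

All the intervals lie in $[0,n-4)$, so Fund B costs at most $\frac23(n-1)$.

### Fund C

Call a repeat *active at $t$* if $\mu\ge p/3$ and
$$\max\left(\frac{3p}4,\ p-\frac\mu3\right)<t<\min\left(p+\frac\mu3,\ \frac{3(p+\mu)}4\right).$$
Two repeats active at the same $t$, with periods $p<p'$, satisfy the hypotheses of Lemma 4:

* From $p'-\mu'/3<t<p+\mu/3$ we get $3\Delta<\mu+\mu'$.
* From $3p'/4<t<3(p+\mu)/4$ we get $\Delta<\mu$.
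* From $p'-\mu'/3<t<p+\mu/3\le4p/3$ we get $\Delta<(p'+\mu')/4\le\mu'$.

So the intervals $J_t$ of the repeats active at $t$ are pairwise disjoint. Give each repeat
$$\int\frac{8\,|J_t|}{t^2}\,dt,$$
where the integral is over those $t>6$ at which it is active. This costs nothing if $n\le5$. Otherwise it costs at most
$$\int_6^{n+1}\frac{8(n+1-t)}{t^2}\,dt=\frac43(n-5)-8\ln\frac{n+1}6.$$
In both cases Fund C costs at most $\frac43(n-1)-L(n)$.

**The three funds together therefore cost less than $3(n-1)-L(n)$.**

**Lemma 5.** *Fund C provides the following amounts.*

1. *A $(6,5)$-repeat receives at least $4/3$. A $(7,m)$-repeat with $m\ge3$ receives at least $m/3$.*
2. *A repeat of period $p\ge8$ receives at least $\min(2,\,6\mu/p-2)$. If it is tight, it receives $4$.*

*Proof.* The repeats in (1) are active throughout $6<t<8$, where $|J_t|\ge4$ and $|J_t|\ge m$ respectively. Since $\int_6^8 8t^{-2}\,dt=1/3$, part (1) follows.

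For (2), put $r=\mu/p$. We may assume $r\ge1/3$. Since $3p/4\ge6$, the restriction $t>6$ is automatic. Substituting $t=p\tau$, the repeat receives $8f(r)$, where
$$f(r)=\int_\alpha^\beta\frac{r-|1-\tau|}{\tau^2}\,d\tau=2-\frac{1-r}\alpha-\frac{1+r}\beta-\ln(\alpha\beta),$$
$$\alpha=\max\left(\frac34,\ 1-\frac r3\right),\qquad\beta=\min\left(1+\frac r3,\ \frac{3(1+r)}4\right).$$
A tight repeat has $r=1$, $\alpha=3/4$ and $\beta=4/3$, so it receives $8f(1)=4$.

The integrand is nonnegative, and both it and the range of integration grow with $r$. So $f$ is nondecreasing, and it suffices to prove $f(r)\ge(3r-1)/4$ for $1/3\le r\le2/3$. We use $-\ln(\alpha\beta)\ge1-\alpha\beta$.

If $r\le3/5$, put $s=1-r\ge2/5$. Then $\alpha=(2+s)/3$ and $\beta=3(2-s)/4$, so
$$f(r)-\frac{3r-1}4\ \ge\ \frac16+\frac{3s}4+\frac{s^2}4-\frac{3s}{2+s}\ =\ \frac{4(1-2s)^2+s^2(3s-1)}{12(2+s)}\ \ge\ 0.$$

If $3/5\le r\le2/3$, then $\alpha=1-r/3$ and $\beta=1+r/3$, so
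$$f(r)\ \ge\ \frac{4r^2}{9-r^2}+\frac{r^2}9\ \ge\ \frac{31}{54}r^2\ \ge\ \frac9{16}r^2\ \ge\ \frac{3r-1}4.$$
The last step is $(3r-2)^2\ge0$. ∎

## 4. Paying the blocks

Call a block *small* if $(|u|,|v|)$ is one of
$$(0,1),\quad(0,2),\quad(1,1),\quad(1,2),\quad(2,1),\quad(3,1).$$
A window is *rainbow* if its four letters are distinct. It is *flanked* if the letters immediately before and after it exist and are equal. These two letters are at distance 5, so a flanked window determines a unique repeat of period 5.

In what follows, $a,b,c,d$ denote distinct letters.

### 4.1. Blocks that are not small

First, each $(5,4)$-repeat takes the unit of a rainbow window among its four flanked windows. Such a window exists. Write the span as $zyz$, and read the five letters $zy$ cyclically. Every cyclic factor of length at most 4 occurs in the span and so is square-free. Hence either all five letters are distinct, or the cyclic word has the form $abacd$. In the latter case two of its five cyclic factors of length 4 are rainbow, namely $bacd$ and $cdab$. The four flanked windows omit only one of the five.

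Now every tight repeat of period at least 5 holds at least 4. For periods $5$, $6$ and $7$ it holds at least $\frac{10}3+1$, $\frac{10}3+\frac43$ and $2+2$ respectively, and Lemma 5 covers larger periods.

For a non-tight $(p,m)$-repeat with $p\ge8$, put
$$\sigma(p,m)=\max\bigl(0,\ \min(2,\ 6\mu/p-2)\bigr).$$
For $p=5,6,7$, define $\sigma(p,m)$ by the first three rows below. The last row gives lower bounds for $p=8$.

| | $m=1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|
| $p=5$ | 0 | 2 | 2 | | | |
| $p=6$ | 0 | 1 | 2 | 2 | | |
| $p=7$ | 0 | 0 | 1 | 1 | 2 | |
| $p=8$ | 0 | 0 | 1 | 1 | 2 | 2 |

By Fund B and Lemma 5, each of these repeats holds at least $\sigma(p,m)$. By Lemma 3, the following payments are therefore affordable.

* A tight repeat of period at least 5 pays 1 to each of the at most four blocks that use it.
* A $(4,3)$-repeat pays 1 to each of the at most two blocks that use it as a $v$-repeat.
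* A non-tight repeat of period at least 5 pays $\sigma/2$ to each of the at most two blocks that use it.

We check that a block that is not small receives at least 1. If $u$ is empty, then $\ell\ge4$, and the tight $v$-repeat pays 1. So assume that $u$ is nonempty. Then $\ell\ge5$ and the $v$-repeat is not tight.

If $\ell=5$, then $|v|\ge2$, and the $v$-repeat pays 1. If $\ell\ge6$ and the $u$-repeat is tight, that repeat pays 1.

Otherwise the block uses a non-tight $(\ell-1,m)$-repeat and a non-tight $(\ell,m')$-repeat, with $\ell\ge6$ and $m+m'\ge\ell-1$. We need
$$\sigma(\ell-1,m)+\sigma(\ell,m')\ge2.$$
For $\ell=6,7,8$, this is read from consecutive rows of the table. For $\ell\ge9$, either one term equals 2, or the sum is at least
$$\frac{6(m+m'+2)}\ell-4>2.$$

### 4.2. Small blocks

Up to reversal, every small block has one of the following forms. The symbol $*$ stands for $w_g$.

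| Type | Lengths of $u,v$ | Factor of $W$ | Inserted letter |
|---|---|---|---|
| 1 | 0, 1 | $\underline{{*}\,\vert\,aba}$ | $b$ |
| 2 | 0, 2 | $\vert\,\underline{abca}\,b$ | $c$ |
| 3 | 1, 1 | $b\,\vert\,\underline{abca}$ | $c$ |
| 4 | 1, 2 | $\underline{a\,\vert\,bca}\,cbc$ | $c$ |
| 5 | 1, 2 | $a\,\vert\,\underline{bcad}\,bc$ | $d$ |
| 6 | 2, 1 | $ab\,\vert\,\underline{cabd}\,c$ | $d$ |
| 7 | 3, 1 | $abc\,\vert\,\underline{dabc}\,xd$ | $x$ |
| 8 | 3, 1 | $abc\,\vert\,b\,\underline{abcd}\,b$ | $d$ |
| 9 | 2, 1 | $ab\,\vert\,cabac$ | $a$ |
| 10 | 3, 1 | $aba\,\vert\,cabadc$ | $d$ |

For $\ell\le4$, the list is complete simply because adjacent letters of $uvuxv$ differ. For lengths $(3,1)$, the word $uv$ is $abcd$, $abcb$ or $abac$. The only unlisted candidates are $abc\,|\,babcab$ and $aba\,|\,cababc$. In the first, inserting $a$ creates the shorter square $abab$. The second is not square-free.

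A block of type 1–8 claims the unit of its underlined window. We resolve the possible conflicts and then pay types 9 and 10.

**Types 1–4.** These are the only claims on non-rainbow windows. A forward block of type 1 claims a window whose second and fourth letters agree. A backward one claims a window whose first and third letters agree. In either case the window determines the block. Types 2–4 claim windows whose first and fourth letters agree. These three kinds of window are mutually exclusive.

Fix a window $abca$. Its possible claimants are:

1. the insertion of $c$ just before it (forward type 2 or 3);
2. a backward block of type 4, which requires $bcb$ just before it;
3. the insertion of $b$ just after it (backward type 2 or 3);
4. a forward block of type 4, which requires $cbc$ just after it.

The first two exclude each other, since inserting $c$ after $bcb$ gives a block of period 2. Each of them requires a letter $b$ next to the window. Likewise, the last two exclude each other, and each requires a letter $c$ next to the window.

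So there are at most two claimants. If there are two, the window lies in the middle of $babcac$, since $cabcab$ is a square. The neighbouring windows $babc$ and $bcac$ can then be claimed only by one and the same block, the insertion of $a$ at $bab\,|\,cac$. That block claims just one of them, and we give the other to the second claimant of $abca$.

No window is given away twice in this manner. A window of shape $babc$ can serve only the window one step to its right, and one of shape $bcac$ only the window one step to its left.

**Types 5–7.** Such a block uses an end of a repeat of period 4, and claims the rainbow window at that end of the span. By Lemma 3, no other small block uses that end: a block that uses a tight repeat of period 4 as its $v$-repeat is not small. The two end windows of a span are different. Spans of different repeats of period 4 share no window, since their intervals $I$ are disjoint. So these claims are distinct.

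Each of these windows is preceded by its own last letter or followed by its own first letter. It therefore cannot be flanked, as $W$ would then have two equal adjacent letters. In particular, it was not spent in §4.1.

**Type 8.** The claimed window is rainbow and flanked. The repeat of period 5 that it determines is the block's $v$-repeat, of length 1, so the window was not spent in §4.1. It has at most one forward and one backward claimant. A forward claimant requires $abcb$ just before the window $abcd$, so the flanking letter is the window's second letter. For a backward claimant, the flanking letter is the window's third letter. These letters differ, so the claimant is unique.

**Types 9 and 10.** Each of these blocks is paid by an unshadowed $(5,1)$-repeat. Such a repeat holds $4/3$ from Fund B and has spent nothing, since $\sigma(5,1)=0$.

For type 9, consider the letter before $ab\,|\,cabac$, if there is one. It is not $b$, since the insertion would then create the shorter square $baba$. So the first six letters $abcaba$ are the span of a $(5,1)$-repeat. The preceding letter is not $c$ either, since $cabcab$ is a square. The span is followed by $c$, so the repeat is not shadowed.

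For type 10, take the $v$-repeat, whose span is $cabadc$. The letter two places before this span is $b$, while its last letter is $c$. So it is not shadowed.

The spans $abcaba$ and $cabadc$ and their reversals are four different patterns, even up to renaming letters. The span therefore determines the type, direction, gap and letter of the block. Hence no repeat pays twice.

Every block has now received at least 1, from funds totalling less than $3(n-1)-L(n)$. This proves Theorem 2, and with it Theorem 1. ∎

## References

[1] M. Crochemore, R. Kolpakov and G. Kucherov, *Optimal searching of gapped repeats in a word*, arXiv:1509.01221.

[2] J. Grytczuk, H. Kordulewski and A. Niewiadomski, *Extremal square-free words*, Electron. J. Combin. 27(1) (2020), P1.48.

[3] E. K. Hng and S. Rathke, *No extremal square-free words over alphabets of size at least 5*, arXiv:2608.10591.

[4] L. Hong and S. Zhang, *No extremal square-free words over large alphabets*, Combinatorial Theory 2(1) (2022), #17.

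[5] R. Kolpakov, M. Podolskiy, M. Posypkin and N. Khrapov, *Searching of gapped repeats and subrepetitions in a word*, arXiv:1309.4055.

[6] L. Mol and N. Rampersad, *Lengths of extremal square-free ternary words*, Contrib. Discrete Math. 16(1) (2021), 8–19.
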